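\documentclass[prb,onecolumn,aps,a4paper]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Exact localization length and topological transition of a $p$-wave superconductor in slowly varying incommensurate potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine both Lyapunov exponents of the Kitaev chain with unit hopping, pairing $\Delta\ne1$ and potential $V\cos(2\pi\beta n^{v}+\phi)$, $0<v<1$. For almost every energy and phase they are given by one explicit integral. In general they differ from the spatial averages of the local decay rates, which give the answer in a single-channel chain. Numerical work had placed the topological transition near $V=2$ and the onset of complete localization at $V=2-2\Delta$. We prove that the gap closes at $V=2$, but that the Majorana end mode survives up to exactly $V=2+2\Delta$. Throughout the range $2|1-\Delta|<V<2+2\Delta$, where there is no band of extended states, the localization length still diverges as $V/\big||E|-2\Delta\big|$ on both sides of the energies $\pm2\Delta$. The main tool is a sharp bound on the transfer matrix across half a period of the potential.
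\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

The spinless $p$-wave chain of Kitaev~\cite{Kitaev} is the basic example of a one-dimensional topological superconductor, and much work has been devoted to the stability of its Majorana end modes. In a random potential they can outlive the bulk gap~\cite{MDH}. In the Aubry-Andr\'e potential they disappear at the strength $V=2+2\Delta$~\cite{Cai,DSV}, and the bulk states are critical for $2|1-\Delta|<V<2+2\Delta$~\cite{Wang}.

Slowly varying potentials~\cite{Thouless,DHX} are of separate interest because they produce mobility edges in one dimension. Without pairing their theory is well developed. Stolz proved the existence of the extended band~\cite{Stolz}. Simon and Zhu in the continuum~\cite{SZ}, and Kr\"uger on the lattice~\cite{Krueger}, proved that for almost every energy the Lyapunov exponent is a \emph{frozen average}: one computes the decay rate in a constant potential and averages it over the values that the potential takes.

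Liu, Yan and Guo~\cite{LYG} combined the two ingredients in the Hamiltonian
\begin{equation}\label{ham}
\hat H=\sum_{n}\left(-\hat c_n^\dagger\hat c_{n+1}+\Delta\hat c_n\hat c_{n+1}+\mathrm{H.c.}\right)+\sum_nV_n\hat c_n^\dagger\hat c_n,\qquad V_n=V\cos(2\pi\beta n^v+\phi).
\end{equation}
Their numerics showed four mobility edges, $\pm2\Delta$ and $\pm(2-V)$, for $V<2-2\Delta$, and only localized states at larger $V$. They also reported a topological transition spread over a region around $V=2$. Mobility edges of related chains were later located by intersecting the bands of the frozen models~\cite{TangHe}. For a slowly varying Su-Schrieffer-Heeger chain, whose zero mode is a product of scalars, the topological boundary was computed in Ref.~\cite{LXZ}.

These methods do not give the localization length of Eq.~(\ref{ham}). The chain has two channels and hence two Lyapunov exponents $\gamma_1\ge\gamma_2\ge0$, and the localization length is $\xi=1/\gamma_2$. The Thouless formula, used in Ref.~\cite{LYG}, measures only $\gamma_1+\gamma_2$. To our knowledge the individual exponents have not been determined before.

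We answer two questions: (1) at which $V$ is the Majorana mode lost, and (2) what is $\xi$ as a function of $E$, $V$ and $\Delta$? We work on the half line $n\ge1$, with arbitrary $V,\beta,\Delta>0$, $\Delta\neq1$, and $0<v<1$. We write
\[
t_\pm=1\pm\Delta ,
\]
and $\langle\cdot\rangle$ denotes the average over an angle. The positive constants $C$ and $c$ may change from line to line.

Section~\ref{s2} states the transfer-matrix bound and locates the topological transition. Section~\ref{s3} derives the Lyapunov exponents and their consequences, and Sec.~\ref{s4} concludes. The bound is proved in Appendix~\ref{aA}, and the spectral type is treated in Appendix~\ref{aB}.

\section{Transition from gapless topological phase to trivial phase}
\label{s2}

Let $a_n$ and $b_n$ be the sum and the difference of the particle and hole amplitudes. The Bogoliubov-de Gennes equations of Eq.~(\ref{ham}) are
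\begin{equation}\label{bdg}
V_na_n-t_+a_{n+1}-t_-a_{n-1}=Eb_n,\qquad V_nb_n-t_-b_{n+1}-t_+b_{n-1}=Ea_n,
\end{equation}
with $a_0=b_0=0$. For $\Psi_n=(a_n,b_n)^T$ they read $H\Psi=E\Psi$, where
\[
(H\Psi)_n=V_n\sigma_x\Psi_n-B\Psi_{n+1}-B^T\Psi_{n-1},\qquad B=\begin{pmatrix}0&t_-\\t_+&0\end{pmatrix}.
\]
A constant potential $\mu$ gives the bands $\pm\omega(k,\mu)$, with $\omega^2=(\mu-2\cos k)^2+4\Delta^2\sin^2k$. Since $V_{n+1}-V_n\to0$ and the limit points of $V_n$ fill $[-V,V]$, Weyl's criterion shows that the essential spectrum of $H$ is the union of these bands over $|\mu|\le V$. It contains $E=0$ exactly when $V\ge2$.

To decide whether a zero mode exists we need sharp control of transfer matrices. Consider a general family $A(\mu)=A_0+\mu A_1$ with real $d\times d$ coefficients, $d\ge2$. Assume that $A(\mu)$ is invertible for all complex $\mu$ and that the spectral radius $\spr A_1$ is positive. Let $\kappa_1(\mu)\ge\kappa_2(\mu)\ge\cdots$ be the logarithms of the moduli of the eigenvalues of $A(\mu)$. We impose two conditions.
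\begin{itemize}
\item[(S)] $A(-\mu)=-QA(\mu)Q$ for a real orthogonal matrix $Q$ with $Q^2=1$.
\item[(C)] The set $\mathcal C=\{\mu\in\mathbb C:\kappa_1(\mu)=\kappa_2(\mu)\}$ is a cross, $\mathcal C=\{\mu:\mu^2\in J\}$, where $J$ is a compact real interval containing $0$.
\end{itemize}
Put $T_{m,n}=A(V_n)\cdots A(V_{m+1})$ and $T_n=T_{0,n}$, and define
\begin{equation}\label{hs}
h=\ln\left(\tfrac12V\spr A_1\right),\qquad s=\tfrac12\big\langle(\kappa_1+\kappa_2)(V\cos\theta)\big\rangle .
\end{equation}

\begin{proposition}\label{P}
Under (S) and (C), for all $\phi$ and all $0\le m<n$,
\begin{align}
\ln\|T_{m,n}\|&\le(n-m)\max\{h,s\}+Cn^{1-c},\label{up1}\\
\ln\|\wedge^2T_{m,n}\|&\le2(n-m)s+Cn^{1-c}.\label{up2}
\end{align}
The constants in Eq.~(\ref{up2}) are uniform over compact sets of such families.
\end{proposition}

The new part is Eq.~(\ref{up1}). Freezing the potential gives only the rate $\langle\kappa_1(V\cos\theta)\rangle$, which can be strictly larger. The number $h$ is Herman's lower bound~\cite{Herman} on the growth rate averaged over $\phi$. The next lemma turns such an averaged lower bound into a limit.

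\begin{lemma}\label{L}
Let the matrices depend on a random parameter, with expectation $\mathbb E$. Suppose that $\ln\|T_{m,n}\|\le(n-m)\gamma+Cn^{1-c}$, where $\gamma$ is a bounded function of the parameter and $C,c$ do not depend on it. Let $Y_n$ be $T_n$, or $T_ne$ for a fixed unit vector $e$. If $\mathbb E(\ln\|Y_n\|-n\gamma)\ge0$ for all $n$, then $n^{-1}\ln\|Y_n\|\to\gamma$ almost surely. The same holds with $\wedge^2T$ in place of $T$.
\end{lemma}

\begin{proof}
The quantity $D_n=n\gamma+Cn^{1-c}-\ln\|Y_n\|$ is nonnegative, and $\mathbb ED_n\le Cn^{1-c}$. Hence $\sum_k2^{-k}D_{2^k}<\infty$ almost surely, which gives the limit along $N=2^k$. For $N/2\le n<N$ use $\|Y_n\|\ge\|Y_N\|/\|T_{n,N}\|$.
\end{proof}

\begin{theorem}\label{T1}
Let
\begin{equation}\label{Gam}
\Gamma=\max\left\{\ln\frac{V}{2+2\Delta},\ \frac12\ln\frac{|1-\Delta|}{1+\Delta}\right\}.
\end{equation}
If $V<2+2\Delta$, then $\Gamma<0$ and, for every $\phi$, $H$ has exactly one normalizable zero mode. It has $b_n=0$ and $|a_n|\le\exp(n\Gamma+Cn^{1-c})$. For almost every $\phi$ the decay rate of $(a_{n+1},a_n)$ is exactly $|\Gamma|$. If $V>2+2\Delta$, then for almost every $\phi$ there is no normalizable zero mode.
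\end{theorem}

\begin{proof}
At $E=0$ the two equations (\ref{bdg}) decouple. Their solutions with $a_1=b_1=1$ are related by $b_n=(t_+/t_-)^{n-1}a_n$. The transfer matrix for $(a_n,a_{n-1})$ is
\[
A(\mu)=\begin{pmatrix}\mu/t_+&-t_-/t_+\\1&0\end{pmatrix}.
\]
Condition (S) holds with $Q=\sigma_z$. The two eigenvalues have equal moduli exactly when $\mu^2=4t_+t_-\cos^2\delta$ for a real $\delta$, so (C) holds. Here $h=\ln(V/2t_+)$ and $s=\frac12\ln(|t_-|/t_+)$. Thus Eq.~(\ref{up1}) holds with the rate $\Gamma$, and this gives the upper bound on $a_n$.

Since $|\det T_n|=e^{2ns}$, we also have, for every $\phi$,
\begin{equation}\label{low}
\|(a_{n+1},a_n)\|\ge|\det T_n|/\|T_n\|\ge\exp\left[n(2s-\Gamma)-Cn^{1-c}\right].
\end{equation}
The solution $b$ therefore grows at a rate of at least $-\Gamma$, and it is not normalizable when $\Gamma<0$.

If $\Gamma=s$, Eq.~(\ref{low}) shows that the rate of $a$ is exactly $\Gamma$. Suppose that $\Gamma=h$. As a function of $\phi$, $a_{n+1}$ is a trigonometric polynomial of degree $n$ whose extreme coefficients have modulus $e^{nh}$. Jensen's formula gives $\langle\ln|a_{n+1}|\rangle_\phi\ge nh$, and Lemma~\ref{L} gives the rate $\Gamma$ for almost every $\phi$. For $V>2+2\Delta$ this rate is positive, so neither $a$ nor $b$ is normalizable.
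\end{proof}

For $V<2+2\Delta$ \emph{all} solutions of the zero-energy recursion for $a$ decay. The Majorana mode therefore survives any change of finitely many $V_n$. The point $V=2$ found in Ref.~\cite{LYG} marks the closing of the gap. It is followed by a gapless topological phase, $2\le V<2+2\Delta$, in which the end mode is embedded in the essential spectrum.

For $\Delta<1$ the threshold can be anticipated by inserting the scalar frozen average into the zero-energy mapping of Ref.~\cite{DSV}, although the scalar formula is proved only for almost every energy. For $\Delta>1$ the frozen average of $\kappa_1$ is strictly larger than $\Gamma$ and predicts a wrong threshold.

\section{Localization length, mobility edges and isolated critical energies}
\label{s3}

At a general real energy the vector $(\Psi_n,B^T\Psi_{n-1})$ is propagated by $A(V_n)$, where now
\begin{equation}\label{A4}
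A(\mu)=\begin{pmatrix}B^{-1}(\mu\sigma_x-E)&-B^{-1}\\B^T&0\end{pmatrix}.
\end{equation}
This matrix is symplectic, so the singular values of $T_n$ come in reciprocal pairs. The Lyapunov exponents $\gamma_1\ge\gamma_2\ge0$ are the growth rates of the two largest ones. Define
\[
q=E^2-4\Delta^2,\qquad p(\chi)=\tfrac12V^2+2(1-\Delta^2)-2V\cos\chi,\qquad g_\pm=\max\left\{0,\ln\frac{V}{2|1\pm\Delta|}\right\},
\]
and
\begin{equation}\label{Lam}
\Lambda(E)=\frac1{2\pi}\int_0^{2\pi}\arccosh\max\left\{1,\frac{|p(\chi)-q|}{\sqrt{p(\chi)^2+4V^2\Delta^2\sin^2\chi}}\right\}d\chi .
\end{equation}
The following is our main result.

\begin{theorem}\label{T2}
For almost every pair $(E,\phi)$ both Lyapunov exponents exist, and
\begin{equation}\label{main}
\gamma_1=\max\left\{g_-,\ \frac{g_++g_-+\Lambda(E)}2\right\},\qquad
\gamma_2=\min\left\{g_++\Lambda(E),\ \frac{g_++g_-+\Lambda(E)}2\right\}.
\end{equation}
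\end{theorem}

\begin{proof}
\emph{The conditions (S) and (C).} Condition (S) holds with $Q=\mathrm{diag}(\sigma_z,\sigma_z)$. Also $A_1=\mathrm{diag}(1/t_+,1/t_-,0,0)$, so $h=\ln(V/2|t_-|)$. The eigenvalues of $A(\mu)$ are the numbers $\lambda$ for which $x=(\lambda+\lambda^{-1})/2$ is one of the two roots $x_1,x_2$ of
\begin{equation}\label{Pol}
P(x,\mu)=(\mu-2t_+x)(\mu-2t_-x)-q .
\end{equation}
Hence $\kappa_1=\kappa_2$ exactly when $x_{1,2}=\cosh(w\pm i\delta)$ with $w$ complex and $\delta$ real. With $X=\cosh w$, Vieta's relations become
\[
2X\cos\delta=\frac{\mu}{t_+t_-},\qquad X^2-\sin^2\delta=\frac{\mu^2-q}{4t_+t_-}.
\]
They have a solution $X$ if and only if
\[
\mu^2=\frac{t_+t_-\cos^2\delta\,(4t_+t_-\sin^2\delta-q)}{\sin^2\delta+\Delta^2\cos^2\delta}.
\]
The right side is a real, continuous and periodic function of $\delta$ that vanishes at $\pi/2$. Its range is the interval $J$ required by (C).

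\emph{The value of $s$.} Put $\Sigma=2s$. Jensen's formula, applied to the two linear factors of $P$ in $x$, gives
\begin{equation}\label{Sig}
\Sigma(E)=\big\langle\ln|P(\cos k,V\cos\theta)|\big\rangle_{k,\theta}-\ln|t_+t_-|,\qquad P(\cos k,\mu)=\omega(k,\mu)^2-E^2 .
\end{equation}
The substitution $\psi=\theta+k$, $\chi=\theta-k$ preserves the average over the torus. It turns $P$ into $\re(Ze^{i\psi})+p(\chi)-q$, where
\[
Z=\tfrac12e^{-i\chi}(Ve^{i\chi}-2t_+)(Ve^{i\chi}-2t_-),\qquad|Z|^2=p(\chi)^2+4V^2\Delta^2\sin^2\chi .
\]
The average of $\ln|P|$ over $\psi$ is $\ln(|Z|/2)+\arccosh\max\{1,|p-q|/|Z|\}$. Moreover, $\langle\ln(|Z|/2)\rangle_\chi=\ln|t_+t_-|+g_++g_-$. Therefore
\begin{equation}\label{Sig2}
\Sigma=g_++g_-+\Lambda .
\end{equation}

\emph{The sum of the exponents.} Let $H_n$ be the restriction of $H$ to the first $n$ sites. The determinant of the upper left $2\times2$ block of $T_n$ is $\pm\det(H_n-E)/(t_+t_-)^n$. Thus
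\[
\ln\|\wedge^2T_n\|\ge\ln|\det(H_n-E)|-n\ln|t_+t_-| .
\]
Take any $R>V+2+2\Delta$, and give $E$ the arcsine distribution on $[-R,R]$. Then $\mathbb E\ln|E-E'|=\ln(R/2)$ for every $E'\in[-R,R]$. The right side of the last inequality has mean $n[2\ln(R/2)-\ln|t_+t_-|]$. By Eq.~(\ref{Sig}), $n\Sigma(E)$ has the same mean. Equation~(\ref{up2}) and Lemma~\ref{L} now give
\begin{equation}\label{sum}
n^{-1}\ln\|\wedge^2T_n\|\to\Sigma(E)
\end{equation}
for every $\phi$ and almost every $E$.

\emph{The largest exponent.} If $h\le\Sigma/2$, then $\|T_n\|^2\ge\|\wedge^2T_n\|$, together with Eqs.~(\ref{up1}) and (\ref{sum}), gives $\gamma_1=\Sigma/2$. Suppose that $h>\Sigma/2$. The $(2,2)$ entry of $T_n$ is a trigonometric polynomial in $\phi$ with extreme coefficients of modulus $e^{nh}$, so $\langle\ln\|T_n\|\rangle_\phi\ge nh$. Equation~(\ref{up1}) and Lemma~\ref{L} give $\gamma_1=h$ for almost every $\phi$. Since $\Sigma\ge0$, in both cases $\gamma_1=\max\{g_-,\Sigma/2\}$. Finally, $\gamma_2=\Sigma-\gamma_1$.
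\end{proof}

From now on $\gamma_1$ and $\gamma_2$ denote the continuous functions in Eq.~(\ref{main}). To find the zeros of $\gamma_2$, write $\Lambda=\langle\arcsinh(\sqrt{\max\{\mathcal D,0\}}/|Z|)\rangle_\chi$, with
\[
\mathcal D(\chi)=(p-q)^2-|Z|^2=q^2-2qp(\chi)-4V^2\Delta^2\sin^2\chi .
\]
This is a convex function of $\cos\chi$, and its end values are
\[
\mathcal D(0)=q\,[E^2-(V-2)^2],\qquad\mathcal D(\pi)=q\,[E^2-(V+2)^2].
\]
Thus $\Lambda=0$ exactly when neither end value is positive. This means that $|E|=2\Delta$, or $2\Delta\le|E|\le|V-2|$, or $V+2\le|E|\le2\Delta$. Define
\begin{equation}\label{W}
W=\{E:2\Delta<|E|<2-V\}\cup\{E:2+V<|E|<2\Delta\}.
\end{equation}
This set is nonempty exactly when $V<2|1-\Delta|$. There are three regimes.
\begin{itemize}
\item[(a)] For $V<2|1-\Delta|$ we have $\gamma_1=\gamma_2=\Lambda/2$, and the exponents vanish exactly on $\overline W$. For $\Delta<1$ the end points of $W$ are the four mobility edges of Ref.~\cite{LYG}. For $\Delta>1$ they are $\pm2\Delta$ and $\pm(2+V)$.
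\item[(b)] For $2|1-\Delta|<V<2+2\Delta$ we have $\gamma_1\ge g_->0$ at all energies, while $\gamma_2=\min\{\Lambda,(g_-+\Lambda)/2\}$ vanishes exactly at $E=\pm2\Delta$.
\item[(c)] For $V>2+2\Delta$ we have $\xi\le1/\ln[V/(2+2\Delta)]$, with equality on the whole range $2\Delta\le|E|\le V-2$.
\end{itemize}
The critical energies $\pm2\Delta$ of regime (b) lie in the spectrum, since $\omega(\pi/2,0)=2\Delta$. The Thouless sum does not vanish there: it equals $g_-$.

We next compute the critical behavior. Suppose that $\mathcal D$ has just become positive near $\chi_0=0$ or $\pi$. There
\[
\mathcal D\simeq\mathcal D(\chi_0)-\zeta(\chi-\chi_0)^2,\qquad\zeta=4V^2\Delta^2+2qV\cos\chi_0,\qquad|Z|\simeq|p(\chi_0)| .
\]
This neighborhood contributes $\mathcal D(\chi_0)/(4|p(\chi_0)|\sqrt\zeta)$ to $\Lambda$ at leading order. As $q\to0$, a point $\chi_0$ contributes when $qp(\chi_0)<0$, and its contribution is $|q|/(4V\Delta)$. Now
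\[
2p(0)=(V-2t_+)(V-2t_-),\qquad2p(\pi)=(V+2t_+)(V+2t_-).
\]
In regime (b) these numbers have opposite signs, so one point contributes for each sign of $q$, and $\gamma_2=\Lambda$ for small $q$. In regime (a) both points contribute on the localized side, and $\gamma_2=\Lambda/2$. In both regimes, therefore,
\begin{equation}\label{crit}
\xi(E)\simeq\frac{V}{\big||E|-2\Delta\big|}\qquad(|E|\to2\Delta),
\end{equation}
from the localized side in (a) and from \emph{both} sides in (b). At the other edge in regime (a), $E_c=2-V$ for $\Delta<1$ or $E_c=2+V$ for $\Delta>1$, one point contributes, and $|p(\chi_0)|=|q|/2$. On the localized side this gives
\begin{equation}\label{crit2}
\xi(E)\simeq\frac{2\sqrt{4V^2\Delta^2+2V|E_c^2-4\Delta^2|}}{E_c\,\big||E|-E_c\big|}.
\end{equation}
Equations~(\ref{crit}) and (\ref{crit2}) establish the exponent $1$ observed in Ref.~\cite{LYG} and supply the amplitudes.

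Theorem~\ref{T2} is not the frozen average. Take $\Delta<1$, $V\le2+2\Delta$ and $2\Delta<|E|\le2$. For $0\le\mu\le V$ we have $P(\mu/2t_+,\mu)=-q<0$ and $P(-1,\mu)\ge0$, so $P$ has a root in $[-1,1]$. The same holds for $-\mu$ by symmetry. Hence $\kappa_2(V\cos\theta)=0$ for every $\theta$: some channel is open at every point of the chain. Nevertheless, $\gamma_2>0$ at all these energies outside $\overline W$.

The two branches of Eq.~(\ref{main}) have a natural interpretation, which the proof does not use. For $\Delta<1$ and $|E|>2\Delta$, the two channels are blocked at different places. A wave that stays in one channel decays at the rate $\Sigma/2$. It can instead avoid the barriers by Landau-Zener transitions between the channels, at the cost $g_++\Lambda$. The cheaper process sets the localization length.

Finally, the exponents determine the spectral type. As in the scalar problem~\cite{SZ}, we use a boundary parameter. For $\tau>0$ let $H_\tau$ be obtained from $H$ by multiplying the hopping and pairing on the first bond by $\tau$, and $V_1$ by $\tau^2$.

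\begin{theorem}\label{T3}
For every $\phi$ the spectrum of $H$ in $W$ is purely absolutely continuous, with multiplicity two. For almost every $\phi$, $H$ has no absolutely continuous spectrum outside $\overline W$. For almost every $(\phi,\tau)$, the spectrum of $H_\tau$ outside $\overline W$ is pure point, and each eigenfunction there with $E\neq0$ decays exponentially at the rate $\gamma_2(E)$ or $\gamma_1(E)$.
\end{theorem}

Given Theorem~\ref{T2}, the proof adapts standard methods. It is in Appendix~\ref{aB}.

\section{Conclusions}
\label{s4}

The answers to the two questions of Sec.~\ref{s1} are as follows.

(1) The topological transition is sharp and lies at $V=2+2\Delta$, independently of $\beta$ and $v$. The gap closes earlier, at $V=2$. Between these values an exponentially localized Majorana mode coexists with a gapless bulk. Its decay rate is given by Eq.~(\ref{Gam}).

(2) The localization length is given by Eq.~(\ref{main}) at almost every energy and phase. The extended bands shrink to the points $\pm2\Delta$ at $V=2|1-\Delta|$. These two energies then remain critical, with the divergence (\ref{crit}), until the Majorana mode disappears. The localization length is bounded uniformly in energy only in the trivial phase.

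We have not treated $\Delta=1$, where the matrix (\ref{A4}) is undefined, or the existence of a zero mode at exactly $V=2+2\Delta$. Pure point spectrum is proved for almost every boundary coupling, and not for the particular value $\tau=1$. All results concern the infinite chain. In experiments or simulations they should be compared with samples that contain many periods of the potential, $\beta L^v\gg1$ for $L$ sites.

\appendix

\section{Proof of Proposition~\ref{P}}
\label{aA}

We continue the position to complex values and show that a twisted trace of the half-period transfer matrix is almost antiperiodic under a shift by one site. This is an approximate analogue of the periodicity behind Chambers' formula~\cite{Chambers}. Complex shifts of the phase are central to Avila's theory of quasiperiodic cocycles~\cite{Avila}. Fedotov and Klopp~\cite{FK} used them, together with Herman's bound, for adiabatic quasiperiodic Schr\"odinger operators.

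\emph{Step 1: reduction to half a period.} Let $\theta(z)=2\pi\beta z^v+\phi$, and let $n_j$ be the first integer with $\theta(n_j)\ge j\pi$. Put $\ell=n_{j+1}-n_j$, which is of order $n_j^{1-v}$, and put $\epsilon=\pi/\ell$. For any fixed $R$, Taylor's formula gives
\[
\theta(n_j+z)=j\pi+\epsilon z+O(\ell^{-\alpha}),\qquad\alpha=\min\{1,v/(1-v)\},
\]
uniformly for complex $|z|\le R\ell$ and $\phi\in[0,2\pi]$. By (S) we may assume that $j$ is even. Set $\mu(z)=V\cos\epsilon z$ and
\[
\mathcal A(z)=A\big(V\cos\theta(n_j+z)\big)=A(\mu(z))+O(\ell^{-\alpha}),\qquad M(z)=\mathcal A(z+\ell-1)\cdots\mathcal A(z).
\]
These matrices are holomorphic in $z$. It suffices to prove, for large $\ell$, that
\begin{equation}\label{goal}
\ln\|M(0)\|\le\ell\max\{h,s\}+C\ell^{1-c},\qquad\ln\|\wedge^2M(0)\|\le2\ell s+C\ell^{1-c}.
\end{equation}
Indeed, the errors from all half periods up to site $n$ add up to $O(n^{1-c})$. The two incomplete half periods at the ends cost $O(n^{1-v})$.

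\emph{Step 2: frozen averages at complex phase.} The functions $\kappa_i$ are locally H\"older continuous, and $\kappa_i(-\mu)=\kappa_i(\bar\mu)=\kappa_i(\mu)$. Let $\bar\kappa(y)$ and $2s(y)$ be the averages over $\theta$ of $\kappa_1$ and $\kappa_1+\kappa_2$ at $\mu=V\cos(\theta+iy)$. Both are even in $y$, and the averages may be taken over $0\le\theta\le\pi$.

The function $\kappa_1+\kappa_2=\ln\spr\wedge^2A$ is subharmonic, and it is at most $2\ln|\mu|+C$ for large $\mu$. Hence $s(y)$ is convex with slopes in $[-1,1]$. The function $\kappa_1$ is harmonic outside $\mathcal C$, and it equals $\ln|\mu|+\ln\spr A_1+o(1)$ at infinity. By the mean value property in the variable $e^{i(\theta+iy)}$, we can fix $Y>1$ such that
\begin{equation}\label{avg}
s(y)\le s+|y|\quad\text{for all }y,\qquad\bar\kappa(y)=h+|y|\quad\text{for }|y|\ge Y-1 .
\end{equation}
Below, $y=\epsilon\,\im z$, with $|y|\le Y$ and $|\re z|\le1$.

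\emph{Step 3: the frozen bound.} Let $F$ be $A(\mu)$ or $\wedge^2A(\mu)$, with $\mu$ in a compact set, and let $\varrho=\spr F$. Schur triangularization gives $\|F^k\|\le Cm^D\varrho^k$ for $0\le k\le m$, where $D=d^2$. If $\|F_i-F\|\le\delta$ for all $i$, expansion of the product gives
\[
\|F_m\cdots F_1-F^m\|\le Cm^D\varrho^m\left[(1+Cm^D\delta)^m-1\right].
\]
Along $m$ consecutive sites we can take $\delta=O(m\ell^{-\alpha})$. Therefore
\begin{equation}\label{block}
F_m\cdots F_1=F^m+O(\varrho^m\ell^{-\alpha/2})\qquad\text{for }m\le\ell^{\alpha/(4D+4)} .
\end{equation}
For an interval $I\subset\{0,\dots,\ell-1\}$, let $M_I$ be the corresponding part of the product $M(z)$, and put $K_i(I)=\sum_{n\in I}\kappa_i(\mu(z+n))$. Cut $I$ into blocks of the largest length allowed in Eq.~(\ref{block}). Each block costs an error $O(\ln\ell)$ in the logarithm of the norm. With H\"older continuity we obtain
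\begin{equation}\label{frozen}
\ln\|M_I\|\le K_1(I)+C\ell^{1-c},\qquad\ln\|\wedge^2M_I\|\le K_1(I)+K_2(I)+C\ell^{1-c}.
\end{equation}
For the full interval, the sums are Riemann sums for the averages of Step~2, with error $O(\ell^{1-c})$. This proves the second bound in Eq.~(\ref{goal}), with the stated uniformity.

Let $r=\sqrt{\max J}$. If $V\le r$, then $\kappa_1=\kappa_2$ on $[-V,V]$, and the first bound follows as well. From now on $V>r$.

\emph{Step 4: a trace controls the norm.} Put $f(z)=\tr[QM(z)]$. We claim that
\begin{equation}\label{claim}
\|M(z)\|\le C|f(z)|+\mathcal R(y),\qquad\mathcal R(y)=\exp\left[\ell s(y)+C\ell^{1-c}\right].
\end{equation}
Let $\eta=\ell^{-c_0}$, with a small $c_0>0$ to be fixed below, and let $\theta_*=\arccos(r/V)>0$. Put $\theta_1=\pi/2-\eta$ if $|y|\ge\eta$, and $\theta_1=\theta_*-\eta$ otherwise. Split the indices into consecutive intervals $I_1,I_2,I_3$, where $I_1$ and $I_3$ each contain $\lfloor\theta_1/\epsilon\rfloor$ sites. Write $M=M_3M_2M_1$ accordingly.

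We use the formula $V\cos(\theta+iy)=V\cos\theta\cosh y-iV\sin\theta\sinh y$. The interval $I_2$ either has $O(\eta\ell)$ sites, or all its points $\mu(z+n)$ lie within $O(\eta)$ of $[-r,r]\subset\mathcal C$. In both cases $K_1(I_2)-K_2(I_2)=O(\ell^{1-c})$. The symmetries of $\kappa_i$ give $K_i(I_1)=K_i(I_3)+O(\ell^{1-c})$. Hence
\begin{equation}\label{Ks}
K_1(I_1)+K_1(I_2)+K_2(I_3)=\ell s(y)+O(\ell^{1-c}).
\end{equation}

The same formula shows that the points $\mu(z+n)$ with $n\in I_1\cup I_3$ are at distance at least $c\eta$ from $\mathcal C$. The function $e^{\kappa_1}-e^{\kappa_2}$ is continuous and semialgebraic, and it vanishes exactly on $\mathcal C$. By the \L ojasiewicz inequality~\cite{BCR}, on compact sets it is at least $c\,\mathrm{dist}(\mu,\mathcal C)^N$ for some $N$. Near these points the top eigenvalue $\lambda_1$ is therefore simple, with $\kappa_1-\kappa_2\ge c\eta^N$. Its spectral projector is $\Pi(\mu)=\prod_{i\ge2}(A-\lambda_i)/(\lambda_1-\lambda_i)$. This projector, and by Cauchy's estimate its derivative, are bounded by a fixed power of $1/\eta$.

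Cut $I_3$ into blocks of length $m$ comparable to $\eta^{-N-1}$. The Schur bound applied to $A(1-\Pi)$ gives $A^m=\lambda_1^m[\Pi+O(e^{-c/\eta})]$. Choose $c_0$ so small that Eq.~(\ref{block}) applies, and that the projectors $\Pi_k$ at the block end points satisfy
\[
\|\Pi_k\|\le\ell^{\alpha/8},\qquad\|\Pi_{k+1}-\Pi_k\|\le\ell^{-\alpha/2}.
\]
The product over the $k$th block is then $\lambda_1^m[\Pi_k+O(\ell^{-\alpha/2})]$. It maps the cone $\|(1-\Pi_k)x\|\le\ell^{-\alpha/4}\|x\|$ into the corresponding cone for $\Pi_{k+1}$. On this cone it multiplies norms by $|\lambda_1|^m[1+O(\ell^{-\alpha/4})]$.

Write $\Pi=\Pi(\mu(z))$. This projector is bounded uniformly, because $\mu(z)$ is close to $V\cosh y\ge V>r$. By (S), the projector at the end of $I_3$ is $\Pi(-\mu(z))=Q\Pi Q$. Starting from a unit vector $e$ in the first cone, we obtain a vector $w=M_3e$ with
\[
\ln\|w\|\ge K_1(I_3)-C\ell^{1-c},\qquad\|(1-Q\Pi Q)w\|\le\ell^{-\alpha/4}\|w\| .
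\]
For any unit vector $x$, the distance of $Mx$ from the line $\mathbb Cw$ is
\[
\frac{\|w\wedge Mx\|}{\|w\|}\le\frac{\|\wedge^2M_3\|\,\|M_2\|\,\|M_1\|}{\|w\|}\le\mathcal R(y),
\]
by Eqs.~(\ref{frozen}) and (\ref{Ks}). It follows that
\[
\|(1-\Pi)QM\|\le\ell^{-\alpha/4}\|M\|+C\mathcal R(y).
\]
The same argument applies to $M^T=M_1^TM_2^TM_3^T$, with $I_1$ and $I_3$ exchanged. It gives the same bound for $\|QM(1-\Pi)\|$. Thus $QM$ differs from $\Pi QM\Pi$ by $O(\ell^{-\alpha/4}\|M\|+\mathcal R)$. Since $\Pi$ has rank one, $\Pi QM\Pi$ is a multiple of $\Pi$. Taking traces, we find $QM=f\,\Pi+O(\ell^{-\alpha/4}\|M\|+\mathcal R)$, which proves Eq.~(\ref{claim}).

\emph{Step 5: approximate antiperiodicity.} We have $M(z+1)=\mathcal A(z+\ell)M(z)\mathcal A(z)^{-1}$. By (S), $\mathcal A(z+\ell)=-Q\mathcal A(z)Q+O(\ell^{-\alpha})$. Hence $\|M(z+1)\|$ and $\|M(z)\|$ are comparable, and
\begin{equation}\label{anti}
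|f(z+1)+f(z)|\le C\ell^{-\alpha}\|M(z)\| .
\end{equation}
Put $U=Y/\epsilon$ and $\Phi(u)=\max_{|x|\le1/2}\|M(x+iu)\|$ for $|u|\le U$. Note that $\ell|y|=\pi|u|$ when $u=\im z$. Let
\[
G=\exp\left[\ell\max\{h,s\}+C\ell^{1-c}\right].
\]
By Eqs.~(\ref{avg}) and (\ref{frozen}),
\begin{equation}\label{two}
\mathcal R(\epsilon u)\le Ge^{\pi|u|}\quad\text{for }|u|\le U,\qquad\Phi(u)\le Ge^{\pi|u|}\quad\text{for }U-1\le|u|\le U .
\end{equation}

Let $z_0=x_0+iu_0$, with $|x_0|\le1/2$ and $|u_0|\le U-1$. Integrate $\pi f(z)/\sin\pi(z-z_0)$ around the rectangle $|\re z-x_0|\le1/2$, $|\im z|\le U$. The residue theorem gives
\[
f(z_0)=\frac12\int_{-U}^U\frac{f(x_0+\frac12+iu)+f(x_0-\frac12+iu)}{\cosh\pi(u-u_0)}\,du+O\left(\max_\pm\Phi(\pm U)\,e^{-\pi(U-|u_0|)}\right).
\]
Insert Eqs.~(\ref{claim}), (\ref{anti}) and (\ref{two}), and enlarge the constant in $G$. For all $|u_0|\le U$ we obtain
\[
\Phi(u_0)\le Ge^{\pi|u_0|}+C\ell^{-\alpha}\int_{-U}^U\Phi(u)\,e^{-\pi|u-u_0|}\,du .
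\]
Set $\nu=\ell^{-\alpha/2}$ and $\Phi_*=\max_{|u|\le U}\Phi(u)e^{-(\pi-\nu)|u|}$. Multiplying the last inequality by $e^{-(\pi-\nu)|u_0|}$ and using $|u|\le|u_0|+|u-u_0|$, we find
\[
\Phi_*\le Ge^{\nu U}+2C\ell^{-\alpha}\nu^{-1}\Phi_* .
\]
For large $\ell$ the last coefficient is less than $1/2$. Therefore $\|M(0)\|\le\Phi_*\le2Ge^{\nu U}$. Since $\nu U=O(\ell^{1-\alpha/2})$, this proves Eq.~(\ref{goal}) and the proposition. \qed

\section{Proof of Theorem~\ref{T3}}
\label{aB}

Since $B$ is invertible, the two states on site $1$ are cyclic. The spectral type is therefore determined by the $2\times2$ block $m(z)$ of the resolvent on that site.

\emph{The extended bands.} We use the iterated diagonalization of Stolz~\cite{Stolz}. Let $E$ range over a compact interval in $W$, and let $|\mu|\le V$. The values $P(\pm1,\mu)=(\mu\mp2)^2-E^2$ both have the sign of $q$. At the point $x=\mu/2t_+\in(-1,1)$, the value of $P$ is $-q$. So $P$ has two distinct roots in $(-1,1)$, and $A(\mu)$ has four distinct eigenvalues of modulus one.

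Let $S^k$ be the class of sequences whose $j$th differences are $O(n^{-(k+j)(1-v)})$ for all $j\ge0$. Then $V_n\in S^0$. A smooth diagonalizing matrix $U_n=U(V_n)$ gives
\[
U_{n+1}^{-1}A(V_n)U_n=D_n+R_n,
\]
with $D_n$ diagonal and $R_n\in S^1$. Suppose that $R_n\in S^k$. Move its diagonal part into $D_n$. For large $n$, solve $[D_n,Z_n]=-R_n$ with $Z_n\in S^k$, and replace $U_n$ by $U_n(1+Z_n)$. The new remainder lies in $S^{k+1}$. After finitely many steps, $\sum_n\|R_n\|<\infty$.

Let $u_n$ be a column of $U_n$, let $d_n$ be the corresponding entry of $D_n$, and let $\Omega$ be the standard symplectic matrix. Eigenvectors with distinct unimodular eigenvalues are orthogonal for the nondegenerate form $u^*\Omega u'$. Hence $|u_n^*\Omega u_n|$ is bounded above and below for large $n$. Conservation of the form gives
\[
u_n^*\Omega u_n=|d_n|^2\,u_{n+1}^*\Omega u_{n+1}+O(\|R_n\|).
\]
All products of consecutive $|d_n|$ are thus bounded above and below. It follows that all the matrices $T_{m,n}(E)$ and their inverses are uniformly bounded.

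We conclude as in Ref.~\cite{Simon}. For $z=E+i\eta$ with $0<\eta\le1$, expansion in $\eta$ gives $\|T_n(z)^{-1}\|\le Ce^{C\eta n}$. The resolvent blocks $G_n=(H-z)^{-1}_{n,1}$ solve the recursion with the initial data $(G_1,B^TG_0)=(m,1)$. Therefore
\[
\im m=\eta\sum_{n\ge1}G_n^*G_n\ge c\,\eta\sum_{n\ge1}e^{-C\eta n}(1+m^*m)\ge c\,(1+m^*m).
\]
So $m$ is bounded and $\im m\ge c$, uniformly in $\eta$. The spectrum in $W$ is purely absolutely continuous, with multiplicity two.

\emph{The localized states.} Fix $\phi$ such that Theorem~\ref{T2} holds outside a null set $\mathcal N$ of energies, and add $\pm2\Delta$ to $\mathcal N$. For $E\notin\overline W\cup\mathcal N$ we have $\gamma_2>0$.

We use Ruelle's deterministic form of the multiplicative ergodic theorem~\cite{Ruelle}. If the factors are bounded and all exterior powers of $T_n$ have growth rates, then every nonzero vector has a growth rate, equal to one of the Lyapunov exponents. Here these are $\pm\gamma_1$ and $\pm\gamma_2$. Hence every nonzero polynomially bounded solution decays at the rate $\gamma_1$ or $\gamma_2$.

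For spectrally almost every energy, $H_\tau$ has a nonzero polynomially bounded generalized eigenfunction~\cite{Ber}. So the spectral measure of every $H_\tau$ is pure point on the complement of $\overline W\cup\mathcal N$. Since $\mathcal N$ is a null set, this excludes absolutely continuous spectrum outside $\overline W$, also for $\tau=1$.

It remains to show that $\mathcal N\setminus\{0\}$ carries no spectral weight for almost every $\tau$. We use spectral averaging in the spirit of Ref.~\cite{SW}. The Schur complement formula gives $m_\tau(z)=(\tau^2X(z)-z)^{-1}$, where $X$ does not depend on $\tau$ and $\im X\le0$ for $\im z>0$. Let $X_1,X_2$ be the eigenvalues of $X$, and put $\rho=\tau^{-2}$. Then
\[
z\tr m_\tau(z)=-\rho\,\partial_\rho\sum_{i=1}^2\ln(X_i-\rho z).
\]
The arguments of the logarithms stay in the lower half plane. Let $\nu_\tau$ be the measure whose Stieltjes transform is $\tr m_\tau$. Let $\bar\nu=\int\nu_\tau\,d\rho/\rho$, with the integral taken over any compact interval of positive $\rho$. Taking imaginary parts, we get
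\[
\left|\int\frac{\im z}{|E-z|^2}\,E\,d\bar\nu(E)\right|\le2\pi .
\]
A finite signed measure with a bounded Poisson integral is absolutely continuous. Hence $\bar\nu(\mathcal N\setminus\{0\})=0$, and $\nu_\tau(\mathcal N\setminus\{0\})=0$ for almost every $\tau$. The single energy $E=0$ can carry only a point mass. \qed

\end{document}
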